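\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\swapnumbers

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\CAlg}{\mathcal{C}\mathrm{Alg}}
\newcommand{\Ring}{\mathcal{R}\mathrm{ing}}
\newcommand{\Model}{\mathcal{M}\mathrm{odel}}
\newcommand{\Map}{\operatorname{Map}}
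\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\nul}{\mathrm{nul}}
\newcommand{\tqed}{\hfill$\triangleleft$}

\begin{document}

\title{Realizing smooth algebras of power operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heights at which smooth $K(h)$-local $\bbE_\infty$ algebras are governed by their power operations. Over the Adams summand of a Lubin--Tate spectrum of height $h$ at a prime $p$, the functor $\pi_0$ to smooth algebras for Rezk's monad is faithful exactly when $h<2p-2$, is full exactly when $h<2p-1$, and is essentially surjective when $h<2p$ but not when $h>2p$.
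\end{abstract}

\maketitle

\section{Introduction}

Begin at height one. If $R$ is a $K(1)$-local $\bbE_\infty$ algebra over $p$-adic $K$-theory, then $\pi_0R$ is a $\delta$-ring. For even $R$ with $\pi_0R$ smooth, this is the whole story: every smooth $p$-complete $\delta$-ring occurs, and every map of $\delta$-rings lifts uniquely up to homotopy.

Over a Lubin--Tate spectrum $E$ of height $h$, the role of $\delta$-rings is played by Rezk's $\bbT$-rings \cite{Rez09}. Balderrama's loop theories \cite{Bal21} were developed in order to pass from these back to $\bbE_\infty$ algebras. In \cite{Bal23} they are used to show that, for $h\leq2$, maps of $\bbT$-rings lift when the source is the completion of a localized polynomial ring. At larger heights the obstruction groups no longer vanish. Our aim is to decide when the obstructions themselves do.

The answer depends on the periodicity of the base. For a divisor $d$ of $p-1$, the roots of unity $\mu_d\subset\bbZ_p^\times$ act on $E$ by Adams operations, and we set
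\[
F=E^{h\mu_d},\qquad \pi_\ast F=E_0[v^{\pm1}],\qquad |v|=2d.
\]
Thus $F=E$ for $d=1$, and $F$ is the \emph{Adams summand} for $d=p-1$. Write $\frakm\subset E_0$ for the maximal ideal and $\kappa$ for the residue field. Call a $\bbT$-ring $A$ \emph{smooth} if it is $\frakm$-complete and flat over $E_0$, and the cotangent complex of $A/\frakm$ over $\kappa$ is a projective module in degree zero. No finiteness is imposed. Call a $K(h)$-local $\bbE_\infty$ algebra $R$ over $F$ \emph{smooth} if $\pi_\ast R=(\pi_0R)[v^{\pm1}]$ and $\pi_0R$ is smooth.

\begin{theorem*}
The functor $\pi_0\colon\Ho(\CAlg_F^\sm)\rightarrow\Ring_\bbT^\sm$ from smooth $F$-algebras to smooth $\bbT$-rings has the following properties.
\begin{enumerate}
\item It is faithful if and only if $h<2d$.
\item It is full if and only if $h\leq2d$.
\item It is essentially surjective if $h<2p$. If $d=p-1$ and $h>2p$, then it is not.
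\end{enumerate}
In particular, it is an equivalence of categories if and only if $h<2d$.
\tqed
\end{theorem*}

The positive statements are \cref{cor:positive}, and the negative ones are \cref{thm:sharpmaps} and \cref{thm:nonrealizable}.

Three cases are worth singling out. For $d=p-1$, smooth $K(h)$-local commutative algebra is purely algebraic precisely when $h<2p-2$. For $d=1$, the lifting theorem of \cite{Bal23} cannot be extended to any height above $2$ at any prime, but every smooth $\bbT$-ring is still realized when $h<2p$. For $p=2$ and $h\geq5$, there is a smooth $\bbT$-ring which is not $\pi_0$ of any even $K(h)$-local $\bbE_\infty$ algebra over $E$. We know of no earlier example of a smooth $\bbT$-ring without a realization.

Two questions are left open. We do not know whether every smooth $\bbT$-ring is realizable when $h=2p$, although our bound is exactly sharp when phrased in terms of Quillen dimension. And at odd primes our counterexample has no realization over the Adams summand, but we have not shown that it has none over $E$.

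The realization theorems previously available at all heights concern formally \'etale situations. These include the Goerss--Hopkins--Miller theorem \cite{GH04}, Lurie's extension of it \cite{Lur18}, and the theory of perfect algebras in \cite{BSY22}. Our positive statements are a short combination of Rezk's Koszul theorem \cite{Rez17}, used as in \cite{Bal23}, with sparseness. Sparseness is the mechanism behind Franke's algebraicity theorem and its successors \cite{Fra96,PP21,Bar23}. Most of our work goes into the converses. Szafarczyk \cite{Sza26} obstructs spherical lifts by the absence of power operations; in our examples all the power operations are present, and the obstruction is of higher order. The general theory of the deformations we use has been developed much further in \cite{BP26}, but \cite{Bal21} suffices here.

\subsection{Conventions}

Fix a formal group of height $1\leq h<\infty$ over a perfect field $\kappa$ of characteristic $p$, with Lubin--Tate spectrum $E$. By an \emph{algebra} over $E$ or $F$ we mean a $K(h)$-local $\bbE_\infty$ algebra. \emph{Complete} means derived $\frakm$-complete, and $M^\wedge$ is the derived completion. For flat $E_0$-modules this is the usual completion, which is again flat. Completion commutes with geometric realizations of connective complexes \cite[Proposition 6.2.2]{Bal21}.

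Complexes are indexed homologically, and $\sigma_{\geq a}$ and $\sigma_{\leq b}$ are the stupid truncations. A $(-1)$-connected space is a nonempty space.

\subsection{Outline}

\subsubsection{Vanishing}(\cref{sec:power}, \cref{sec:obstruction}).
Say that a $\bbT$-ring has \emph{dimension} $\leq s$ if its Quillen cohomology with complete coefficients vanishes above degree $s$. Smooth $\bbT$-rings have dimension $\leq h$. Over $F$, the first obstruction groups for uniqueness of maps, existence of maps, and existence of objects lie in degrees $2d$, $2d+1$, and $2d+2$. This gives the positive statements.

\subsubsection{Enveloping $\bbT$-rings}(\cref{sec:envelope}).
For the converses we need a supply of smooth $\bbT$-rings. Let $\Gamma$ be the ring of additive power operations, and let $U$ be the left adjoint to the forgetful functor from $\bbT$-rings to $\Gamma$-modules. This is an analogue of the Massey--Peterson functor \cite{MP67}. We show that $U$ carries suitable syzygy modules to smooth $\bbT$-rings. In this way, any finite free complex of length less than $h$ over a polynomial ring appears in the Koszul complex of a smooth $\bbT$-ring.

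\subsubsection{A nonzero obstruction}(\cref{sec:nonrealizable}).
If a flat $\bbT$-ring $A$ is realized by $R$, then its Koszul complex lifts to a module over the connective cover of $R$. From a triangulated skeleton of an Eilenberg--MacLane space we build a complex of length $2p$ for which the operation $\beta P^1$ prevents this. The result is the following.

\begin{theorem*}[\cref{thm:positive}, \cref{thm:nonrealizable}]
Over the Adams summand, every flat complete $\bbT$-ring of dimension $<2p$ is realizable. For every $h\geq2p$ there is one of dimension $2p$ which is not, and for $h>2p$ it may be taken to be smooth.
\tqed
\end{theorem*}

\section{Power operations}\label{sec:power}

This section fixes the algebra that we need. In \cref{ssec:trings} we state the results we use from the literature, and in \cref{ssec:cohomology} we bound Quillen cohomology.

\subsection{$\bbT$-rings}\label{ssec:trings}

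Let $\bbT$ be the degree zero part of the monad of \cite{Rez09}, and write $\bbT(V)$ for the free $\bbT$-ring on a set $V$. Write $\Ring_\bbT$ for the $\infty$-category of simplicial $\bbT$-rings. We use the following facts.

\begin{enumerate}[label=(T\arabic*)]
\item \cite{Rez09} For an $E$-algebra $R$, the ring $\pi_0R$ is naturally a $\bbT$-ring. The free $E$-algebra on a set $V$ is even, with $\pi_0=\bbT(V)^\wedge$. Coproducts of $\bbT$-rings are tensor products over $E_0$.

\item \cite[Section 5]{Str98}, \cite{Str00} The ring $\bbT(x)=\bigoplus_mE_0^\vee B\Sigma_m$ is a Hopf algebra with $x$ primitive, graded by the \emph{weight} $m$. Both it and its graded dual are polynomial over $E_0$, with finitely many generators in each weight.

\item \cite{Str98,Rez09} The primitives $\Gamma=\bigoplus_k\Gamma[k]$ and the indecomposables $\Delta=\bigoplus_k\Delta[k]$ of $\bbT(x)$ are graded rings under composition. Their degree $k$ parts lie in weight $p^k$, and their degree zero parts are $E_0$, which is not central. The ring $\Gamma$ acts on $\bbT$-rings by additive operations, and $\Gamma[k]$ is dual to the ring classifying subgroups of order $p^k$ in the formal group of $E$. The ring $\Delta$ acts on square-zero $\bbT$-ideals, and $\Gamma$ acts on these through $\Gamma\rightarrow\Delta$.

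\item \cite{Rez17} The graded rings $\Gamma$ and $\Delta$ are isomorphic and Koszul. Thus $\Gamma$ has a bimodule resolution with terms $\Gamma\otimes C[k]\otimes\Gamma$, where $C[k]\subset\Gamma[1]^{\otimes k}$ has degree $k$, and likewise for $\Delta$. The $E_0$-bimodule $C[k]$ is finite free on the left, and is nonzero exactly when $0\leq k\leq h$. By (T3), the right action of $\frakm$ on $C[k]/\frakm C[k]$ is nilpotent.

\item \cite[Sections 4 and 6]{Bal23} Beck modules over a $\bbT$-ring $A$ are left modules over a graded ring $\Delta_A=A\otimes_{E_0}\Delta$. For a map $B\rightarrow A$ of $\bbT$-rings, the ordinary cotangent complex $\bbL_{A/B}$ lifts to a $\Delta_A$-module, and Quillen cohomology is given by
\[
H^s(A/B;M)=\Ext^s_{\Delta_A}(\bbL_{A/B},M).
\]
\end{enumerate}

We omit $B$ from the notation when $B=E_0$. If $M$ is an $A$-module, then $M^\nul$ denotes the Beck module on which $\Delta[k]$ acts by zero for $k>0$. This is the structure found on $\pi_0$ of a trivial square-zero extension of $E$-algebras, because there the extended powers of positive weight greater than one act by zero on the ideal.

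\subsection{Quillen cohomology}\label{ssec:cohomology}

Define the \emph{Koszul complex} of $B\rightarrow A$ by
\[
\Kos(A/B)=A\otimes^\bbL_{\Delta_A}\bbL_{A/B}.
\]
It corepresents derivations into modules of the form $M^\nul$. Consequently it has transitivity triangles, it commutes with geometric realizations in the evident sense, and $\Kos(\bbT(V))$ is free on $V$. The next lemma is a variant of the bounds in \cite[Section 6]{Bal23}.

\begin{lemma}\label{lem:koszul}
Let $B\rightarrow A$ be a map of $\bbT$-rings with $A$ flat over $E_0$, and let $M$ be a complete Beck module over $A$. Put $\overline{\bbL}=A/\frakm\otimes_A^\bbL\bbL_{A/B}$.
\begin{enumerate}
\item If $\overline{\bbL}$ is a projective $A/\frakm$-module in degree zero, then $H^s(A/B;M)=0$ for $s>h$.
\item If $\overline{\bbL}=0$, then $H^\ast(A/B;M)=0$ and $\Kos(A/B)^\wedge=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bar complex of $\Delta_A$ over $A$ is obtained from that of $\Delta$ by applying $A\otimes_{E_0}-$. Hence $\Delta_A$ is Koszul, with Koszul bimodules $C_A[k]=A\otimes_{E_0}C[k]$. Put $L_k=C_A[k]\otimes_A^\bbL\bbL_{A/B}$. The Koszul resolution gives finite filtrations of $\RHom_{\Delta_A}(\bbL_{A/B},M)$ and of $\Kos(A/B)$, with quotients $\Sigma^{-k}\RHom_A(L_k,M)$ and $\Sigma^kL_k$ for $0\leq k\leq h$.

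By (T4), the right action of $A$ on $C_A[k]/\frakm C_A[k]$ factors through $A/\frakm^a$ for some $a$. In case (1), the complex $A/\frakm^a\otimes_A^\bbL\bbL_{A/B}$ is projective, as projectivity lifts along nilpotent ideals. So $A/\frakm\otimes_A^\bbL L_k$ is projective. Then $L_k^\wedge$ is a retract of the completion of a free module, and $\RHom_A(L_k,M)$ is concentrated in degree zero. In case (2), the same argument gives $L_k^\wedge=0$.
\end{proof}

\begin{defn}
A $\bbT$-ring $A$ has \emph{dimension} $\leq s$ if $H^j(A;M)=0$ for all $j>s$ and all complete Beck modules $M$.
\tqed
\end{defn}

By \cref{lem:koszul}(1), a smooth $\bbT$-ring has dimension $\leq h$. By \cref{lem:koszul}(2), completing a flat $\bbT$-ring changes neither its cohomology with complete coefficients nor its completed Koszul complex.

\section{Obstruction theory}\label{sec:obstruction}

Fix $d\mid p-1$ and $F=E^{h\mu_d}$. In \cref{ssec:loop} we express the obstruction groups of \cite{Bal21} for $F$-algebras in terms of $\bbT$-rings. In \cref{ssec:positive} we deduce the positive statements.

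\subsection{The loop theory of $F$-algebras}\label{ssec:loop}

Call an $F$-algebra $R$ \emph{sparse} if its homotopy is concentrated in degrees divisible by $2d$. In this case $\pi_0R=\pi_0(E\otimes_FR)$ is a $\bbT$-ring. Call $R$ \emph{flat} if moreover $\pi_0R$ is flat over $E_0$. A \emph{realization} of a flat complete $\bbT$-ring $A$ is a flat $F$-algebra $R$ with $\pi_0R\cong A$.

\begin{lemma}
The free $F$-algebra $\bbP_F(V)$ on a set $V$ is flat, with $\pi_0=\bbT(V)^\wedge$.
\end{lemma}
\begin{proof}
We have $\pi_\ast\bbP_F(V)=(\bbT(V)^\wedge\otimes_{E_0}E_\ast)^{\mu_d}$, so it suffices to show that $\mu_d$ acts trivially on $\bbT(x)$. Multiplication by a $p$-adic unit preserves every subgroup of a formal group, so $\mu_d$ acts trivially on $\Gamma$ by (T3). Finally, $\bbT(x)$ is torsion-free and is rationally generated by its primitives.
\end{proof}

Let $\calP$ be the loop theory of free $F$-algebras on generators of arbitrary degrees. By \cite[Proposition 6.2.4 and Theorem 3.3.7]{Bal21}, the restricted Yoneda embedding $\nu$ identifies the $\infty$-category of $F$-algebras with $\Model_\calP^\Omega$. The discrete model $\pi_0\nu R$ of $\Ho\calP$ is the graded ring $\pi_\ast R$ with all of its operations.

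The assignment $\bbT(V)\mapsto\bbP_F(V)$ is a coproduct-preserving functor from free $\bbT$-rings to $\Ho\calP$. It gives an adjunction
\[
\iota_!:\Ring_\bbT\rightleftarrows\Model_{\Ho\calP}:\iota^\ast,
\]
in which $\iota^\ast$ takes the part in degree zero \cite[Remark 2.1.11]{Bal21}.

\begin{lemma}\label{lem:iota}
Let $A$ be a flat $\bbT$-ring. Then $\iota_!A$ is discrete, with underlying graded ring $A^\wedge[v^{\pm1}]$. In particular, $A^\wedge$ is a $\bbT$-ring, and $\pi_\ast R=\iota_!\pi_0R$ for every flat $F$-algebra $R$. Moreover,
\[
H^s_{\Ho\calP}(\iota_!A;M)=H^s(A;\iota^\ast M)
\]
for every Beck module $M$ over $\iota_!A$.
\end{lemma}
\begin{proof}
The description of $\iota_!A$ holds naturally for free $\bbT$-rings. Geometric realizations of models are computed pointwise \cite[Proposition 2.1.4]{Bal21} and commute with completion, so it holds in general. The last statement is the adjunction.
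\end{proof}

Let $\Lambda$ be a discrete model of $\Ho\calP$. Recall that $\Lambda\langle n\rangle$ is the Beck module $P\mapsto\Lambda(S^n\otimes P)$. As $S^n\otimes\bbP_F(x)$ is free on generators of degrees $0$ and $n$, the module $\iota^\ast\Lambda\langle n\rangle$ is the degree $n$ part of $\Lambda$. For $\Lambda=\iota_!A$, or for $\Lambda=\pi_\ast R$ with $R$ sparse, it is therefore complete, and it vanishes unless $2d\mid n$.

We quote two results. Here $\tau\colon\calP\rightarrow\Ho\calP$ is the projection, and $B^n_\Lambda$ denotes delooping over $\Lambda$.

\begin{enumerate}[label=(O\arabic*)]
\item \cite[Theorem 5.3.1]{Bal21} Let $\phi\colon\pi_\ast R\rightarrow\pi_\ast R'$ be a map of models. The space $\Map^\phi(R,R')$ of maps inducing $\phi$ is the limit of the tower of spaces $\Map^\phi(\nu R,(\nu R')_{\leq n})$. The $0$th term is a point. The $n$th term is the fiber of a map from the $(n-1)$st term to a pointed space $\calH_n$ with
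\[
\pi_j\calH_n=H^{n+1-j}_{\Ho\calP}(\pi_\ast R;(\pi_\ast R')\langle n\rangle).
\]

\item \cite[Section 5.5]{Bal21}, following \cite{Pst23}. An $F$-algebra $R$ with $\pi_\ast R\cong\Lambda$ amounts to a compatible sequence of \emph{potential $n$-stages} $(\nu R)_{\leq n}$, starting with $\Lambda$. Let $Y$ be a potential $(n-1)$-stage. The potential $n$-stages extending $Y$ are the pullbacks of the zero section along those maps $f\colon Y\rightarrow\tau^\ast B^{n+1}_\Lambda\Lambda\langle n\rangle$ which are adjoint to an equivalence. Such a map exists if $H^{n+2}_{\Ho\calP}(\Lambda;\Lambda\langle n\rangle)=0$.
\end{enumerate}

\subsection{Maps and realizations}\label{ssec:positive}

\begin{theorem}\label{thm:positive}
Let $A$ be a flat complete $\bbT$-ring of dimension $\leq s$.
\begin{enumerate}
\item If $s\leq2d+1$, then every potential $n$-stage for $\iota_!A$ extends to a realization of $A$. In particular, $A$ is realizable.
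\item Let $R$ realize $A$, let $R'$ be sparse, and let $\phi\colon A\rightarrow\pi_0R'$ be a map of $\bbT$-rings. If $s\leq2d$, then $\Map^\phi(R,R')$ is $(2d-s-1)$-connected.
\item If $s=2d$ in (2), then $\pi_0\Map^\phi(R,R')$ is in bijection with $H^{2d}(A;\pi_{2d}R')$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)~~By \cref{lem:iota}, the obstruction group of (O2) vanishes unless $2d\mid n$. If $2d\mid n$, then $n+2>s$, and it vanishes again.

(2)~~By \cref{lem:iota}, $\phi$ extends uniquely to a map of models. The space $\calH_n$ is contractible unless $2d\mid n$, and is always $(n-s)$-connected. So the fibers of the maps in the tower of (O1) are $(2d-s-1)$-connected, and their connectivity tends to infinity.

(3)~~The term with $n=2d$ is equivalent to $\Omega\calH_{2d}$, and all later fibers are simply connected.
\end{proof}

\begin{cor}\label{cor:positive}
The functor $\pi_0\colon\Ho(\CAlg_F^\sm)\rightarrow\Ring_\bbT^\sm$ is faithful if $h<2d$, full if $h\leq2d$, and essentially surjective if $h<2p$.
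\end{cor}
\begin{proof}
Apply \cref{thm:positive} with $s=h$. For the last statement, realize over the Adams summand and then extend scalars to $F$.
\end{proof}

\section{Enveloping $\bbT$-rings}\label{sec:envelope}

In \cref{ssec:U} and \cref{ssec:syzygies} we construct smooth $\bbT$-rings with prescribed homological behavior. In \cref{ssec:sharp} we use them to prove that the bounds for maps are sharp.

\subsection{The functor $U$}\label{ssec:U}

Fix $r\geq0$. Let $N=\bbN[1/p]^r$, and let
\[
B=E_0[N]=E_0[x_1^{1/p^\infty},\ldots,x_r^{1/p^\infty}].
\]
In the $E$-algebra $L_{K(h)}(E\otimes\bbS[N])$, the $m$th total power operation sends a monomial $x^\lambda$ to $x^{m\lambda}$. So $B$ is a sub-$\bbT$-ring of $\pi_0$ of this algebra. As $B/\frakm$ is perfect, \cref{lem:koszul}(2) applies to $E_0\rightarrow B$.

A $\bbT$-ring under $B$ is a left module over the ring $\Gamma_B=B\otimes_{E_0}\Gamma$, in which $\gamma x^\lambda=x^{p^k\lambda}\gamma$ for $\gamma\in\Gamma[k]$. Let $U$ be the left adjoint of the forgetful functor from simplicial $\bbT$-rings under $B$ to connective $\Gamma_B$-modules. It preserves colimits, and sends the free module on a set $V$ to $B\otimes_{E_0}\bbT(V)$.

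We say that a $\Gamma_B$-module is \emph{admissible} if it is graded by positive integer weights, $\Gamma[k]$ multiplies weights by $p^k$, and the part in each weight is a finite projective $B$-module.

\begin{prop}\label{prop:U}
Let $P$ be an admissible $\Gamma_B$-module.
\begin{enumerate}
\item $U(P)$ is discrete. It is a connected weight-graded Hopf algebra over $B$, and is finite projective over $B$ in each weight.
\item Put $A=U(P)^\wedge$. For every complete Beck module $M$ over $A$,
\[
H^\ast(A;M)=\Ext^\ast_{\Gamma_B}(P,M),\qquad \Kos(A)^\wedge\simeq\bigl(A\otimes_B^\bbL(B\otimes^\bbL_{\Gamma_B}P)\bigr)^\wedge.
\]
Here $\Gamma_B$ acts on $B$ through the projection to degree zero.
\item Suppose there is an exact sequence $0\rightarrow P\rightarrow G\rightarrow P'\rightarrow0$ of admissible modules, with $G$ free over $\Gamma_B$. Then $A$ is smooth.
\end{enumerate}
\end{prop}
\begin{proof}
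(1)~~If $G$ is a free $\Gamma_B$-module, then $U(G)$ is a Hopf algebra over $B$ with primitives $G$. Filter it by the kernels of the iterated reduced coproducts. This filtration is exhaustive and natural in $G$, and its $j$th quotient maps naturally to the divided power module $D^j(G)=(G^{\otimes_Bj})^{\Sigma_j}$. That map is an isomorphism. Indeed, for $\bbT(x)$ this holds because its graded dual is polynomial (T2), and the property is preserved by tensor products, filtered colimits, and flat base change.

Now choose a graded free simplicial resolution $G_\bullet\rightarrow P$. Then $U(P)=|U(G_\bullet)|$ has an exhaustive filtration with quotients $|D^j(G_\bullet)|$. As $P$ is projective over $B$, the map $G_\bullet\rightarrow P$ is a simplicial homotopy equivalence of $B$-modules. So these quotients are the discrete modules $D^j(P)$. Only finitely many of them contribute in each weight, and each contribution is finite projective. The Hopf structure arises because $U$ preserves coproducts.

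(2)~~As a $\Gamma_B$-module, a split square-zero extension $U(P)\oplus M$ is a direct sum. By adjunction, the space of derivations over $B$ from $U(P)$ to $\Sigma^sM$ is therefore $\Map_{\Gamma_B}(P,\Sigma^sM)$. On a module $M^\nul$, the positive degree part of $\Gamma$ acts by zero (T3). This proves both formulas for the map $B\rightarrow U(P)$. To conclude, apply \cref{lem:koszul}(2) to $E_0\rightarrow B$ and to $U(P)\rightarrow A$.

(3)~~Let $\kappa'$ be a residue field of $B/\frakm$; it is perfect. The map $P\rightarrow G$ is split over $B$. So $\kappa'\otimes_BU(P)\rightarrow\kappa'\otimes_BU(G)$ is injective on filtration quotients, and hence injective. Its target is a polynomial ring. Thus $\kappa'\otimes_BU(P)$ is a reduced connected graded Hopf algebra of finite type over a perfect field. By Borel's theorem \cite[Theorem 7.11]{MM65}, it is polynomial.

Its Hilbert series does not depend on $\kappa'$, so neither does the number of polynomial generators in each weight. Let $Q$ be the module of indecomposables of $U(P)/\frakm$ over $B/\frakm$. In each weight, $Q$ is finitely presented with fibers of constant dimension. As $B/\frakm$ is reduced, $Q$ is projective. A graded lift of $Q$ gives a surjection $\Sym_{B/\frakm}(Q)\rightarrow U(P)/\frakm$, and this is an isomorphism by comparison of ranks. Finally $B/\frakm$ is perfect, so the cotangent complex of $A/\frakm$ over $\kappa$ is the projective module $A/\frakm\otimes Q$.
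\end{proof}

\subsection{Syzygies}\label{ssec:syzygies}

Let $W$ be a complex of finite free $\bbZ[N]$-modules concentrated in degrees $[0,\ell]$. Write $\varphi$ for the automorphism $x^\lambda\mapsto x^{p\lambda}$ of $\bbZ[N]$.

By (T4), the one-sided Koszul complex $B\otimes_{E_0}\Gamma\otimes_{E_0}C[\bullet]$ is a finite free resolution of the $\Gamma_B$-module $B$. Give its part of total $\Gamma$-degree $a$ the weight $p^a$, and let $x^\lambda$ act there on the right as multiplication by $x^{p^a\lambda}$. This commutes with the differential and with the left action of $\Gamma_B$. Define
\[
G=(B\otimes_{E_0}\Gamma\otimes_{E_0}C[\bullet])\otimes_{\bbZ[N]}W,\qquad P_j(W)=\coker(G_{j+1}\rightarrow G_j).
\]
Then $G$ is a complex of finite free $\Gamma_B$-modules in degrees $[0,h+\ell]$.

\begin{lemma}\label{lem:syzygy}
Let $\ell\leq j\leq h$, and put $A=U(P_j(W))^\wedge$.
\begin{enumerate}
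\item $P_j(W)$ is admissible, and $A$ is flat of dimension $\leq h+\ell-j$. If $j>\ell$, then $A$ is smooth.
\item $\Sigma^{h-j}\varphi^{h\ast}W\otimes_{\bbZ[N]}B$ is a retract of $B\otimes^\bbL_{\Gamma_B}P_j(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each weight, $G$ is a bounded complex of finite free $B$-modules. It is homotopy equivalent to $B\otimes W$ in weight $1$, and to zero in all other weights. For $j\geq\ell$, it follows that $P_j(W)$ is admissible with free resolution $\Sigma^{-j}\sigma_{\geq j}G$. For $j>\ell$, it follows that
\[
0\rightarrow P_j(W)\rightarrow G_{j-1}\rightarrow P_{j-1}(W)\rightarrow0
\]
is exact. So (1) follows from \cref{prop:U}.

The Koszul differential vanishes after applying $B\otimes_{\Gamma_B}-$. Hence
\[
B\otimes_{\Gamma_B}G=\bigoplus_{k=0}^h\Sigma^k\,(B\otimes_{E_0}C[k])\otimes_{\bbZ[N]}\varphi^{k\ast}W.
\]
The summand with $k=h$ lies in degrees $\geq h\geq j$, so is unaffected by $\sigma_{\geq j}$. As $C[h]$ is a nonzero free module, this proves (2).
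\end{proof}

\subsection{Sharpness for maps}\label{ssec:sharp}

\begin{lemma}\label{lem:top}
For every $2\leq s\leq h$ there is a smooth $\bbT$-ring $A$ of dimension $\leq s$ with the following property. If $R$ realizes $A$, then $H^s(A;\pi_{2d}R)\neq0$.
\end{lemma}
\begin{proof}
We first find a smooth augmented $\bbT$-ring $A_0$ of dimension $\leq s$ such that $H^s(A_0;E_0^\nul)\neq0$. If $s<h$, take $r=0$, $W=\bbZ$, and $A_0=U(P_{h-s}(W))^\wedge$. This works by \cref{lem:syzygy} and \cref{prop:U}(2). If $s=h$, take $A_0=E_0[x]^\wedge=\pi_0L_{K(h)}(E\otimes\bbS[\bbN])$, augmented by $x\mapsto0$. Operations of weight greater than one send $x$ to decomposables. So the cotangent space at the augmentation is $E_0^\nul$, and
\[
H^h(A_0;E_0^\nul)=\Ext^h_\Delta(E_0^\nul,E_0^\nul)=\Hom_{E_0}(C[h],E_0)\neq0.
\]

Put $A=(A_0\otimes\bbT(y))^\wedge$. This is smooth, and $H^j(A;M)=H^j(A_0;M)$ for $j>0$ and complete $M$. The Beck module $\pi_{2d}R$ is the square-zero ideal $A\otimes\widetilde E^0(S^{2d})$ in the $\bbT$-ring $A\otimes E^0(S^{2d})$. Let $I$ be the kernel of the retraction $A\rightarrow A_0$. Over $A_0$, the Beck module $\pi_{2d}R$ has the direct summand $I\otimes\widetilde E^0(S^{2d})$.

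The map from $A$ to the trivial square-zero extension $E_0\oplus E_0y$ carries this summand onto $y\widetilde E^0(S^{2d})$. The latter lies in the ideal of the trivial square-zero extension $E^{S^{2d}}\oplus E^{S^{2d}}y$, so is isomorphic to $E_0^\nul$. We obtain a surjection $\pi_{2d}R\rightarrow E_0^\nul$ of complete Beck modules over $A_0$. It induces a surjection on $H^s$, as $A_0$ has dimension $\leq s$.
\end{proof}

\begin{theorem}\label{thm:sharpmaps}
The functor $\pi_0\colon\Ho(\CAlg_F^\sm)\rightarrow\Ring_\bbT^\sm$ is not faithful if $h\geq2d$, and is not full if $h>2d$.
\end{theorem}
\begin{proof}
Suppose $h\geq2d$, and take $A$ as in \cref{lem:top} with $s=2d$. By \cref{thm:positive}, $A$ has a realization $R$, and more than one homotopy class of maps $R\rightarrow R$ induces the identity on $A$.

Suppose $h>2d$, and take $A$ as in \cref{lem:top} with $s=2d+1$. Again $A$ has a realization $R$. Put $n=2d$, $\Lambda=\pi_\ast R$, and $Y=(\nu R)_{\leq n-1}$. Let $f\colon Y\rightarrow\tau^\ast B^{n+1}_\Lambda\Lambda\langle n\rangle$ classify $(\nu R)_{\leq n}$ as in (O2). Choose a nonzero class
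\[
\alpha\in H^{n+1}_{\Ho\calP}(\Lambda;\Lambda\langle n\rangle)=H^{2d+1}(A;\pi_{2d}R).
\]
Translation by $\alpha$ is an automorphism of $B^{n+1}_\Lambda\Lambda\langle n\rangle$ over $\Lambda$. So $f+\alpha$ is also adjoint to an equivalence, and defines a potential $n$-stage $X'$ extending $Y$. By \cref{thm:positive}(1), there is a realization $R'$ of $A$ with $(\nu R')_{\leq n}\simeq X'$.

Suppose a map $R\rightarrow R'$ induces the identity on $A$. It gives a map $\nu R\rightarrow Y$ over $\Lambda$ which lifts to $X'$. The space of maps $\nu R\rightarrow Y$ over $\Lambda$ is contractible, because $\calH_m$ is contractible for $m<n$. So the truncation map $t\colon\nu R\rightarrow Y$ lifts to $X'$, and $(f+\alpha)\circ t$ is null over $\Lambda$. But $f\circ t$ is null over $\Lambda$, and $\tau_!\nu R=\Lambda$ by \cite[Corollary 3.2.2]{Bal21}. Hence $(f+\alpha)\circ t$ represents $\alpha$, a contradiction.
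\end{proof}

\section{A $\bbT$-ring with no realization}\label{sec:nonrealizable}

Throughout this section $d=p-1$. In \cref{ssec:induced} we extract a linear obstruction from the realization problem. In \cref{ssec:complex} we give a complex on which it is nonzero, and in \cref{ssec:conclusion} we place this complex inside a $\bbT$-ring.

\subsection{Induced complexes}\label{ssec:induced}

Let $R$ be a flat $F$-algebra, and put $A=\pi_0R$. The connective cover $R_{\geq0}$ has homotopy ring $A[v]$, and $A$ is the cofiber of $v$ on it. Call a complex of $A$-modules \emph{induced} if it is equivalent to $A\otimes_{R_{\geq0}}\widetilde K$ for some $R_{\geq0}$-module $\widetilde K$.

\begin{prop}\label{prop:induced}
The complex $\Kos(A)^\wedge$ is induced.
\end{prop}
\begin{proof}
The algebras $\bbP_F(V)$ form a Mal'cev theory, and $R$ restricts to a model of it. By \cite[Proposition 2.1.8]{Bal21} and its proof, this model is a geometric realization of representables. So there is an augmented simplicial algebra $R_\bullet\rightarrow R$ with $R_n=\bbP_F(V_n)$ and $|\Omega^\infty R_\bullet|\simeq\Omega^\infty R$. Equivalently, $|(R_\bullet)_{\geq0}|\simeq R_{\geq0}$. Taking the cofiber of $v$ gives $|\pi_0R_\bullet|\simeq A$, and therefore
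\[
\Kos(A)^\wedge\simeq\bigl|\,(A\otimes^\bbL_{\pi_0R_\bullet}\Kos(\pi_0R_\bullet))^\wedge\,\bigr|.
\]
The $n$th term on the right is the completed free $A$-module on $V_n$.

Let $L_n$ be the $K(h)$-local $R$-module corepresenting $M\mapsto\Map_{/R}(R_n,R\oplus M)$, with maps taken in $F$-algebras. It is the localization of the free $R$-module on $V_n$. If $M$ is the localization of any free $R$-module on generators of degree zero, then
\[
\Hom_A(\pi_0L_n,\pi_0M)=\pi_0\Map_{/R}(R_n,R\oplus M)=\Hom_{/A}(\pi_0R_n,A\oplus(\pi_0M)^\nul).
\]
These identifications are natural in $n$ and in $M$. By the Yoneda lemma, $\pi_0L_\bullet$ is the simplicial module displayed above. Hence $\Kos(A)^\wedge$ is induced from $|(L_\bullet)_{\geq0}|$.
\end{proof}

The $A$-bimodule $A\otimes_{R_{\geq0}}A$ has two nonzero homotopy groups. Both are the diagonal bimodule $A$, and they lie in degrees $0$ and $2p-1$. For a complex $K$ of $A$-modules, there is thus a natural cofiber sequence
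\[
\Sigma^{2p-1}K\rightarrow A\otimes_{R_{\geq0}}K\rightarrow K\xrightarrow{c_K}\Sigma^{2p}K,
\]
in which the second map is the counit. If $K$ is induced from $\widetilde K$, then the unit $\widetilde K\rightarrow K$ gives a section $s_K$ of the counit. By naturality, $c_K=0$ for every retract $K$ of an induced complex. The class $c_K$ is an analogue of the obstruction of Benson--Krause--Schwede \cite{BKS04}.

Write $\theta\colon A\rightarrow\Sigma^{2p-1}R_{\geq0}\rightarrow\Sigma^{2p-1}A$ for the $v$-Bockstein. This is an $R_{\geq0}$-linear map, and up to sign it is the first $k$-invariant of $R_{\geq0}$.

\begin{lemma}\label{lem:cone}
Let $J$ be induced from $\widetilde J$, and consider a fiber sequence
\[
\Sigma^{n-1}A\xrightarrow{i}K\xrightarrow{q}J\xrightarrow{\xi}\Sigma^nA
\]
of $A$-modules. Let $\eta\colon J\rightarrow\Sigma^{n+2p-1}A$ be adjoint to $\theta\circ\widetilde\xi$, where $\widetilde\xi\colon\widetilde J\rightarr\Sigma^nA$ is adjoint to $\xi$. Then $c_K=\pm\,i\circ\eta\circ q$.
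\end{lemma}
\begin{proof}
Write $\Phi=A\otimes_{R_{\geq0}}-$, viewed as an endofunctor on $A$-modules. The sections $s_J$ and $s_{\Sigma^nA}$ split the cofiber sequences for $J$ and $\Sigma^nA$. The complementary retraction $\Phi(A)\rightarrow\Sigma^{2p-1}A$ is obtained by applying $A\otimes_{R_{\geq0}}-$ to the boundary map $A\rightarrow\Sigma^{2p-1}R_{\geq0}$. We use it to fix the identification of $\pi_{2p-1}\Phi(A)$ with $A$.

Now $\Phi(\xi)\circ s_J=A\otimes_{R_{\geq0}}\widetilde\xi$. So, in these splittings, $\Phi(\xi)$ is triangular with diagonal entries $\xi$ and $\Sigma^{2p-1}\xi$ and with off-diagonal entry $\pm\eta$. Taking fibers, we find that $\Phi(K)$ is the fiber of
\[
(\pm\eta q,\Sigma^{2p-1}\xi)\colon K\oplus\Sigma^{2p-1}J\rightarrow\Sigma^{n+2p-1}A.
\]
Equivalently, it is the fiber of $\pm i\eta q\colon K\rightarrow\Sigma^{2p}K$, compatibly with the maps to $K$.
\end{proof}

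\subsection{A complex of length $2p$}\label{ssec:complex}

The complex below is a truncation of a labelled chain complex of the kind used in \cite{BS98}. The idea of obstructing the realization of a module by a Steenrod operation goes back at least to Carlsson \cite{Car81}.

\begin{prop}\label{prop:complex}
There are an integer $r$ and a complex $W$ of finite free modules over $\bbZ[z]=\bbZ[z_1,\ldots,z_r]$, concentrated in degrees $[0,2p]$, with the following property. Let $R$ be a flat $F$-algebra equipped with an $\bbE_\infty$ map $\bbS[\bbN^r]\rightarrow R$, and put $A=\pi_0R$. Suppose that the resulting map $E_0[z]^\wedge\rightarrow A$ admits an $E_0[z]$-linear retraction $\rho$. Then $c_{A\otimes W}\neq0$.
\end{prop}
\begin{proof}
Put $n=2p$ and $b=n+2p-1$. Write $\beta$ for the integral Bockstein, and read $P^1$ as $\mathrm{Sq}^2$ when $p=2$.

\emph{The complex.} Let $X_0$ be a finite simplicial complex equivalent to a sufficiently high skeleton of $K(\bbZ,n)$. Then $H^{2p-1}(X_0;\bbZ)=0$, and the fundamental class $\xi$ satisfies $\beta P^1\xi\neq0$. Form $X$ by replacing each vertex of $X_0$ with $n$ copies, and declaring a set of vertices to be a face when its image in $X_0$ is a face. The projection $X\rightarrow X_0$ is a homotopy equivalence. If a nonempty face of $X$ has fewer than $n$ vertices, then its link is a cone, with apex an unused copy of one of those vertices. Number the vertices of $X$ by $1,\ldots,r$, and choose a simplicial cocycle on $X$ representing $\xi$.

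For a face $\sigma$, put $z^\sigma=\prod_{a\in\sigma}z_a$. Let $J\subset\bbZ[z]\otimes C_\ast(X)$ be the subcomplex freely generated by the elements $z^\sigma\otimes\sigma$, for $\sigma$ a nonempty face. The cocycle gives a map $\xi\colon J\rightarrow\Sigma^n\bbZ[z]$. Let $K$ be its fiber, so that
\[
K_{n-1}=J_{n-1}\oplus\bbZ[z],\qquad K_j=J_j\quad(j\neq n-1).
\]
All of these complexes and maps are $\bbZ^r$-graded, with $z^\sigma\otimes\sigma$ in the degree of $z^\sigma$. Define $W$ to be $\sigma_{\geq n-1}\sigma_{\leq b}K$, shifted to lie in degrees $[0,2p]$.

\emph{The class $c_{A\otimes K}$.} The complex $J$ is the cellular chain complex of a free $\bbN^r$-CW subcomplex of $\bbN^r\times X$. So $A\otimes J$ is induced, from a module mapping to $R_{\geq0}\otimes\Sigma^\infty_+X$, and $\xi$ is pulled back along this map.

As $F$ is even, there is a ring map $BP\rightarrow F$. It sends $v_1$ to $av$, where $a\in E_0$ is nonzero modulo $p$. The first $k$-invariant of $BP$ is a unit multiple of $\beta P^1$. By naturality of $k$-invariants, $\theta(\xi)$ is a unit multiple of the image of $a\,\beta P^1\xi\in H^b(X;E_0)$. The latter class is nonzero, because $\beta P^1\xi$ has order $p$ and $E_0$ is torsion-free.

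By \cref{lem:cone}, $c_{A\otimes K}$ is therefore represented by a chain map whose only nonzero component is
\[
\eta\colon A\otimes J_b\rightarrow A\subset A\otimes K_{n-1}.
\]
Here $\eta$ comes from an $E_0$-valued simplicial cocycle on $X$ which is not a coboundary.

\emph{A nullhomotopy.} Suppose that $c_{A\otimes W}=0$. The composite $\sigma_{\leq b}K\rightarrow K\rightarrow\sigma_{\geq n-1}K$ factors through a shift of $W$. By naturality of $c$, the map
\[
A\otimes\sigma_{\leq b}K\rightarrow\Sigma^{2p}A\otimes\sigma_{\geq n-1}K
\]
given by $\eta$ is then nullhomotopic. Evaluating a nullhomotopy in degree $b$, we obtain maps $f\colon J_b\rightarrow J_n$, $g\colon J_{b-1}\rightarrow J_{n-1}$, and $u\colon J_{b-1}\rightarrow\bbZ[z]$, with coefficients in $A$, such that
\begin{equation}\label{eq:homotopy}
\partial f=\pm g\partial,\qquad \eta=\pm\xi f\pm u\partial.
\end{equation}
Apply $\rho$ to the matrix entries, and take components of $\bbZ^r$-degree zero. Since $\partial$, $\xi$, and $\eta$ have degree zero, \eqref{eq:homotopy} continues to hold. We may thus suppose that $f$, $g$, and $u$ have degree zero and coefficients in $E_0$.

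\emph{A double complex.} For $j\geq-1$, let $D^{i,j}$ be the module of functions which assign to each oriented $i$-face $\sigma$ an augmented $j$-chain of the closed simplex $\sigma$, with coefficients in $E_0$. Thus $D^{i,-1}=C^i(X;E_0)$, and $f\in D^{b,n}$, $g\in D^{b-1,n-1}$, and $u\in D^{b-1,-1}$. There are commuting differentials $\partial$ and $\delta$, given by postcomposition and precomposition with the boundary.

The differential $\partial$ is exact, as simplices are acyclic. For fixed $j\geq0$, the complex $(D^{\ast,j},\delta)$ is a sum of shifts of the augmented cochain complexes of the links of the $j$-faces. So it is exact for $0\leq j\leq n-2$. The complex $(D^{\ast,-1},\delta)$ is exact in degree $2p-1$.

We claim that, for $0\leq j\leq n-1$, every $g'\in D^{j+2p-1,j}$ with $\delta\partial g'=0$ lies in $\im\delta+\im\partial$. By the preceding paragraph, $\partial g'=\delta e$ for some $e\in D^{j+2p-2,j-1}$. If $j=0$, then $e\in\im\partial$. If $j>0$, then $\delta\partial e=0$, and $e\in\im\delta+\im\partial$ by induction on $j$. In either case $\partial g'=\delta\partial e'$ for some $e'$. So $g'-\delta e'$ is killed by $\partial$, and lies in $\im\partial$. This proves the claim.

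By \eqref{eq:homotopy} we have $\delta\partial g=0$, so $g=\delta g_1+\partial g_2$ for some $g_1$ and $g_2$. Then $f\mp\delta g_2$ is killed by $\partial$, and so lies in $\im\partial$. As $\xi$ is a cocycle, it follows that $\xi f=\pm\delta(\xi g_2)$. By \eqref{eq:homotopy}, $\eta$ is a coboundary, which is a contradiction.
\end{proof}

\subsection{The counterexample}\label{ssec:conclusion}

\begin{theorem}\label{thm:nonrealizable}
If $h\geq2p$, then there is a flat complete $\bbT$-ring of dimension $2p$ which has no realization over the Adams summand. If $h>2p$, then it may be taken to be smooth.
\end{theorem}
\begin{proof}
Take $r$ and $W$ as in \cref{prop:complex}, and take $N$ and $B$ as in \cref{ssec:U}. Extend $W$ to a complex $W'$ over $\bbZ[N]$ along $z_i\mapsto x_i^{1/p^h}$, and put
\[
A=U(P_h(W'))^\wedge.
\]
By \cref{lem:syzygy} with $\ell=2p$ and $j=h$, the $\bbT$-ring $A$ is flat of dimension $\leq2p$, and is smooth if $h>2p$. From now on, view $A$ as a $\bbZ[z]$-algebra by $z_i\mapsto x_i$. By the same lemma and \cref{prop:U}(2), the complex $A\otimes_{\bbZ[z]}W$ is a retract of $\Kos(A)^\wedge$.

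Suppose that $R$ realizes $A$. The flat $F$-algebra $L_{K(h)}(F\otimes\bbS[N])$ realizes $B^\wedge$, whose cohomology with complete coefficients vanishes. By \cref{thm:positive}(2), the map $B^\wedge\rightarrow A$ lifts to a map of $F$-algebras. This restricts to an $\bbE_\infty$ map $\bbS[\bbN^r]\rightarrow R$ sending $z_i$ to $x_i$.

The augmentation $A\rightarrow B^\wedge$, followed by the projection onto monomials with integer exponents, is an $E_0[z]$-linear retraction of $E_0[z]^\wedge\rightarrow A$. So $c_{A\otimes W}\neq0$ by \cref{prop:complex}. On the other hand, $A\otimes W$ is a retract of an induced complex by \cref{prop:induced}, and so $c_{A\otimes W}=0$.

Thus $A$ has no realization. By \cref{thm:positive}(1), its dimension is exactly $2p$.
\end{proof}

\end{document}
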